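\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fat}{fat}
\DeclareMathOperator{\err}{err}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Price of Robustness for Clustering Coresets\\ in General Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the size of $\eps$-coresets for $(k,z)$-\textsc{Clustering} with $m$ outliers in terms of the size $N$ of vanilla coresets in the same metric space. If $N$ grows at least like $\eps^{-2}$, then every dataset has a robust coreset of size
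\[
m+\tO\Big(N+\min\big\{km,\ \sqrt{mN\eps^{-z}}\big\}\Big).
\]
The previous bound for general metrics was $\tO(N+\min\{km\eps^{-1},m\eps^{-2z}\})$ [Jiang and Lou, ICALP'25], and its second branch requires the vanilla bound to hold in separated duplications of the space. Our bound needs no duplications. For $z\ge2$, its square-root branch needs no growth condition either. When duplications are available, one call to a vanilla algorithm and near-linear extra time achieve the bound, with $O(m)$ in place of $m$.

We prove a matching lower bound, up to logarithmic factors, for all $N\ge k\eps^{-2}+k\min\{k,\eps^{-z}\}$. For $k$-\textsc{Median} and $k$-\textsc{Means} this is the whole range allowed by the growth condition. We also obtain near-optimal robust coresets in metrics of doubling dimension $d$ for every $z$. For $k$-\textsc{Means} the size drops from $O(m)+\tO(kd\eps^{-4})$ to $O(m)+\tO(kd\eps^{-2})$.
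\end{abstract}

\section{Introduction}

Let $M=(V,\dist)$ be a metric space and let $z\ge1$ be a constant. For a finite dataset $X\subseteq V$, $(k,z)$-\textsc{Clustering} asks for a set $C$ of $k$ centers that minimizes
\[
\cost(X,C):=\sum_{x\in X}\dist^z(x,C).
\]
The cases $z=1$ and $z=2$ are $k$-\textsc{Median} and $k$-\textsc{Means}. A few corrupted points can dominate this sum. The robust objective $\cost^{(m)}(X,C)$ of~\cite{CKMN01} therefore discards the $m$ points farthest from $C$.

An $\eps$-coreset~\cite{HM04} is a weighted subset of $X$ that preserves the objective within a factor $1\pm\eps$ for every $C$. It is \emph{vanilla} if it preserves $\cost$, and \emph{robust} if it preserves $\cost^{(t)}$ for all $t\le m$. The optimal vanilla size is known up to logarithmic factors in Euclidean and doubling metrics~\cite{CSS21,CLSS22,HLW24,HHLX26}. Robust coresets have mostly been obtained by reworking the vanilla analysis for each family of metrics.

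Jiang and Lou~\cite{JL25} proposed to measure the \emph{price of robustness} directly: if vanilla coresets have size $N$, how large do robust coresets have to be? They proved the bound $N+O(km\eps^{-1})$ in every metric space. They also proved the bound $\tO(N+m\eps^{-2z})$ when $N$ remains valid in spaces made of far-apart copies of $M$. In Euclidean space, the term $m\eps^{-2z}$ was later reduced to $m\eps^{-z}$~\cite{HJLW26}. The optimal Euclidean size was then found in~\cite{HLW26}, and it can exceed $\tO(m+N)$. Both works use Euclidean geometry. To our knowledge, the bounds of~\cite{JL25} have remained the best that follow from $N$ alone.

We show that the price is governed by the geometric mean of $N$ and $m\eps^{-z}$.

\subsection{Our Results}

Let $k,m\ge1$ and $0<\eps<1/2$. The notation $\tO$ hides powers of $\log(km/\eps)$. A \emph{vanilla bound} for $M$ is a function $N(k,\eta)\ge k$, nondecreasing in $k$ and in $1/\eta$, such that every finite subset of $V$ has a vanilla $\eta$-coreset for $k$ centers with at most $N(k,\eta)$ points. Our reductions use it at $k'=O(k)$ and $\eps'=\Theta(\eps/\log^5(km/\eps))$. Define
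\[
N_a:=\sup_{\eps'\le\eta\le1/2}(\eta/\eps')^a\,N(k',\eta).
\]
Thus $N_0=N(k',\eps')$. We have $N_a=N_0$ if $a\le0$, and also if $\eta^aN(k',\eta)$ is nonincreasing in $\eta$.

\begin{theorem}[Every metric space]\label{thm:main}
Let $N$ be a vanilla bound for $M$, and take $k'=4k$. Every dataset in $M$ has a robust $\eps$-coreset of size
\[
m+\tO\Big(\min\Big\{N_0+\sqrt{m\,N_{2-z}\,\eps^{-z}},\ \ N_2+km\Big\}\Big).
\]
\end{theorem}

For a bound of the form $f(k)\eps^{-p}$ with $p\ge2$, all of $N_0,N_{2-z},N_2$ are $\tO(N)$, where $N=N(4k,\eps)$. The size is then $m+\tO(N+\min\{km,\sqrt{mN\eps^{-z}}\})$. In particular, it is $(1+o(1))m$ once $m$ exceeds $N\eps^{-z}$ by a large polylogarithmic factor. For $z\ge2$ we always have $N_{2-z}=N_0$. For every $z$ and every vanilla bound, the size is at most $\tO(N_0+m\eps^{-\max\{z,2\}})$.

Theorem~\ref{thm:main} is an existence statement. It becomes efficient under the hypothesis of the second reduction in~\cite{JL25}. A \emph{$\Gamma$-separated $h$-duplication} of $M$ is a metric space made of $h$ isometric copies of $M$ at mutual distance at least $\Gamma$.

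\begin{theorem}[Efficient reduction]\label{thm:eff}
Suppose that for all $\Gamma$ and all $h\le k'$, the function $N$ is a vanilla bound for some $\Gamma$-separated $h$-duplication of $M$. Given $X$ and a constant-factor solution with $O(k)$ centers and $O(m)$ outliers, one can compute, with probability $0.9$, a robust $\eps$-coreset of size
\[
O(m)+\tO\Big(N_2+\min\big\{km,\sqrt{mN_2\eps^{-z}}\big\}\Big).
\]
The algorithm uses $\tO(|X|k)$ time and one call to a vanilla algorithm on $M$ that attains $N$.
\end{theorem}

The duplications appear only in the analysis. A suitable approximate solution can be found in near-linear time~\cite{BVX19}.

The terms $m$ and $N$ are necessary: the first by~\cite{HJLW23}, and the second because robust coresets are also vanilla coresets. So is the remaining term.

\begin{theorem}[Lower bound]\label{thm:lb}
There is a constant $C_z$ such that the following holds. Let $N\ge k\min\{k,\eps^{-z}\}$, and suppose that $\Pi:=\min\{km,\sqrt{mN\eps^{-z}}\}\ge C_z(m+N)$. Then there is a finite metric space $M$ with two properties.
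\begin{enumerate}
\item Some dataset in $M$ has no robust $\eps$-coreset with fewer than $\Omega(\Pi)$ points.
\item For all $\kappa\ge k$ and $\eta\le1/2$, every dataset in $M$ has a vanilla $\eta$-coreset for $\kappa$ centers of size
\[
O\big(\kappa/\eta+(\kappa/k)^\theta N(\eps/\eta)^2\log(km)\big),
\]
where $\theta=1$ if $k\ge\eps^{-z}$ and $\theta=2$ otherwise. For all $\Gamma$ and $h$, the same holds in some $\Gamma$-separated $h$-duplication, with $\log(hkm)$ in place of $\log(km)$.
\end{enumerate}
\end{theorem}

This space has $N_2=\tO(N+k\eps^{-2})$. Hence Theorems~\ref{thm:main} and~\ref{thm:eff} are tight up to logarithmic factors whenever $N\ge k\eps^{-2}+k\min\{k,\eps^{-z}\}$. Since $N_2=\Omega(k\eps^{-2})$ always, this covers every possible value of $N_2$ when $z\le2$. The case $\theta=1$ shows that even a vanilla bound linear in $k$ does not imply size $\tO(m+N)$. We do not determine the price for smaller $N$, or for bounds that grow more slowly than $\eps^{-2}$.

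\paragraph{Specific Coreset Size Bounds}
In Euclidean space our general bound does not improve on~\cite{HLW26}, which is already optimal. In doubling metrics the method gives new bounds. Let
\[
Q:=kd\eps^{-2}\max\big\{1,\min\{k,\eps^{-z}\}^{1-2/z}\big\}.
\]
In doubling dimension $d$, vanilla coresets of size $\tO(Q)$ exist~\cite{CSS21,HHLX26}. This is optimal up to logarithmic factors for small $\eps$ and $d\gtrsim\log(k/\eps)$~\cite{CLSS22,HHLX26}. (The lower bound of~\cite{HHLX26} is stated for weighted inputs.)

\begin{theorem}[Doubling metrics]\label{thm:dbl}
In doubling dimension $d\ge1$, every dataset has a robust $\eps$-coreset of size $O(m)+\tO(Q+\min\{km,kd\eps^{-z}\})$. The last term can exceed $m+Q$ only if $z>2$ and $2\le k<\eps^{-z}$. In that range it is necessary up to a factor $O(\log(d/\eps))$, provided that $\eps$ is sufficiently small and $d\ge C_z\log(1/\eps)$.
\end{theorem}

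\begin{table}[ht]
\centering\small
\caption{Robust coreset sizes, omitting logarithmic factors. The fourth row assumes that $N$ grows at least like $\eps^{-2}$.}
\begin{tabular}{lll}
\toprule
metric space & size & reference\\
\midrule
any & $N+km\eps^{-1}$ & \cite{JL25}\\
any, with duplications & $N+m\eps^{-2z}$ & \cite{JL25}\\
Euclidean & $N+m\eps^{-z}$ & \cite{HJLW26}, superseded by \cite{HLW26}\\
any & $m+N+\min\{km,\sqrt{mN\eps^{-z}}\}$ & Theorem~\ref{thm:main}\\
doubling & $m+kd\eps^{-2z}$ & \cite{HJLW26}\\
doubling & $m+Q+\min\{km,kd\eps^{-z}\}$ & Theorem~\ref{thm:dbl}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

\paragraph{Halving Groups}
As in~\cite{JL25}, a vanilla coreset handles the dense part of the data, which leaves $O(km/\eps)$ points. We split these into groups of cells with similar diameter and size. Each large group is shrunk by a coloring that deletes some points and doubles the weight of others. Such a coloring must have small discrepancy on the truncated distances $\min\{\dist(\cdot,C),r\}^z$.

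\paragraph{Key Observation: Small Coresets Forbid Shattering}
If center sets can realize every near/far pattern on a set of points, then a vanilla coreset must keep most of those points. So $N$ bounds the fat-shattering dimension of the distance functions, and hence their covering numbers. Unlike the coreset guarantee itself, covering numbers survive truncation.

\paragraph{Where the Square Root Comes From}
Consider a group of $n$ points in cells of diameter $1$. The difficult center sets leave about $m$ points at a distance $R\le1/\eps$ and serve the others cheaply. About $n/m$ shattered sets of this kind fit into one vanilla instance, so each has size about $Nm/n$. When the robust cost is $O(n)$, only $O(n/R^z)$ of the far points are inliers. Random signs then have discrepancy about $\eps\sqrt{R^zNm}$, which is at most $\eps n$ once $n\ge\sqrt{mN\eps^{-z}}$.

\paragraph{Removing the Hypotheses}
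Duplications make it easy to combine shattered sets. Without them, we combine many disjoint shattered sets inside $M$ and remove their interference using a random partition. Random signs alone also force an $\eps^{-2}$ dependence. We avoid it by subtracting two random colorings whose halves have the same vanilla coreset.

\subsection{Related Work}

The first robust coresets of polynomial size are due to~\cite{HJLW23}. Groups of cells with a common radius, and chaining over such groups, were introduced for this problem in~\cite{HJLW26}. The threshold formula (Fact~\ref{fact:dual}) and chaining localized by support size are used in~\cite{HLW26}; a related duality appears in~\cite{PSSW26}. For $z>2$, the Euclidean bound of~\cite{HLW26} contains the term $\min\{km,k\sqrt{m\eps^{-z}}\}$, which has the form of ours with $k^2$ in place of $N$. Their lower bound uses outliers to hide far points, as Lemma~\ref{lem:two} does.

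Opposite queries and far-apart copies are the tools behind the vanilla lower bounds of~\cite{HLW24,HHLX26}. Here they serve to prove an upper bound. The pigeonhole step is Beck's partial coloring method~\cite{Bec81}. Extracting a shattered set from a large Rademacher average is the idea of Elton's theorem; see~\cite{MV03}.

\section{Preliminaries}

We write $a\lesssim b$ for $a=O(b)$, with constants depending on $z$. Let $\ell:=\lceil C_0\log(km/\eps)\rceil$ for a large constant $C_0$. The constants hidden in the proofs do not depend on $C_0$, so a spare factor $\ell$ absorbs any of them. We write $\ip{\chi}{f}:=\sum_x\chi(x)f(x)$ and $a^+:=\max\{a,0\}$.

\paragraph{Coresets}
For nonnegative weights $w$ and real $t\ge0$, let $\cost^{(t)}(w,C)$ be the least weighted cost after removing total weight at most $t$. A set is identified with its unit weights. Weights $w'$ supported within the support of $w$ form an \emph{$(\eps,A)$-coreset} of $w$ if
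\[
|\cost^{(t)}(w',C)-\cost^{(t)}(w,C)|\le\eps\cost^{(t)}(w,C)+A\qquad\text{for all }1\le|C|\le k,\ 0\le t\le m.
\]
A robust $\eps$-coreset has $A=0$. The union of $(\eps,A_i)$-coresets of disjoint datasets is an $(\eps,\sum A_i)$-coreset of their union, as one sees by minimizing over the ways to split $t$.

\begin{fact}\label{fact:dual}
Let $\delta=\dist(\cdot,C)$. Remove weight $t$, farthest first. Let the \emph{threshold} $r$ be the largest distance that retains weight, or $0$ if there is none. Then
\[
\cost^{(t)}(w,C)=\max_{R\ge0}\big(\ip{w}{\min\{\delta,R\}^z}-tR^z\big),
\]
and the maximum is attained at $R=r$. Moreover, $w(\{\delta>r\})\le t$ and $\sum_{\delta(x)<r}w(x)\delta(x)^z\le\cost^{(t)}(w,C)$.
\end{fact}
\begin{proof}
Any removal lowers $\ip{w}{\min\{\delta,R\}^z}$ by at most $tR^z$. The farthest-first removal takes everything beyond $r$ and nothing closer than $r$, so it gives equality at $R=r$.
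\end{proof}

\paragraph{Shattering and Covers}
A class $\cF$ of real functions \emph{$\eta$-shatters} a set $B$ if there is $v:B\to\mathbb R$ such that, for every $\sigma\in\{\pm1\}^B$, some $f\in\cF$ satisfies $\sigma(x)(f(x)-v(x))\ge\eta$ on $B$. Let $\fat_\eta(\cF)$ be the largest size of such a set. An \emph{$\eta$-cover} is a set of functions that approximates every $f\in\cF$ within $\eta$ in the supremum norm.

\begin{theorem}[\cite{ABCH97}]\label{thm:abch}
For $0<\eta<1$, a class $\cF$ of $[0,1]$-valued functions on $n$ points has an $\eta$-cover of size $\exp\big(O((1+\fat_{\eta/4}(\cF))\log^2(2n/\eta))\big)$.
\end{theorem}

\begin{theorem}[\cite{Bar96,FRT04}]\label{thm:pad}
For every $\Delta>0$, an $n$-point metric space has a random partition into parts of diameter at most $\Delta$ in which each ball of radius $\Delta/O(\log n)$ lies in one part with probability at least $1/2$.
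\end{theorem}

\section{The Reduction: Halving Groups}\label{sec:red}

Let $C^*$ have at most $K=O(k)$ centers, where $K\ge k$. Suppose that
\[
\Lambda:=\cost^{(\gamma m)}(X,C^*)\lesssim\inf_{|C|\le k}\cost^{(m)}(X,C)
\]
for an integer $\gamma=O(1)$. For Theorem~\ref{thm:main} we take a $2$-approximation with $K=k$ and $\gamma=1$. It exists if $|X|>k+m$, since the infimum is then positive. If $|X|\le k+m$ or $\Lambda=0$, then $X$ itself is small enough.

Set $k':=2(k+K)$. Let $\xi$ be the largest power of two with $\xi\le\eps/\ell^5$, and set $\eps':=\xi/4096$.

\begin{definition}[Groups and good colorings]
A \emph{group} is a set $Z$ of $n\lesssim km/\eps$ points, partitioned into at most $K$ \emph{cells} of diameter at most $1$, with sizes in $[b,2b)$ for some $b$. Weights $w$ on $Z$ are \emph{$\lambda$-admissible} if $w\ge\lambda>0$ and $w(P)=|P|$ for each cell $P$.

A coloring $\chi\in\{-1,0,1\}^Z$ is \emph{good} if it sums to zero on each cell, has at least $n/16$ entries equal to $-1$, and satisfies
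\begin{equation}\label{eq:good}
\big|\ip{\chi}{\min\{\dist(\cdot,C),r\}^z}\big|\lesssim\xi\big(\cost^{(t)}(w,C)+n\big)/\lambda
\end{equation}
for all $\lambda$-admissible $w$, all $|C|\le k$ and all $t\le m$, where $r$ is the threshold of $(w,C,t)$.
\end{definition}

\begin{lemma}[Good colorings give robust coresets]\label{lem:interp}
If $\chi$ is good, then $1+\chi$ is an $(O(\xi\ell),O(\xi\ell)n)$-coreset of $Z$.
\end{lemma}

\begin{lemma}[Large groups have good colorings]\label{lem:color}
For a sufficiently large constant $c_1$, let
\[
s_1:=\ell^{c_1}\Big(N_0+\sqrt{mN_{2-z}\xi^{-z}}\Big),\qquad
s_2:=\ell^{c_1}\Big(N_2+\min\big\{km,\sqrt{mN_2\xi^{-z}}\big\}\Big).
\]
Every group with $n\ge\min\{s_1,s_2\}$ has a good coloring. Under the hypothesis of Theorem~\ref{thm:eff}, if $n\ge s_2$, the following coloring is good with probability at least $1-e^{-\ell}$: pair up the points inside each cell, leaving at most one unpaired, and give each pair opposite random signs.
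\end{lemma}

Lemma~\ref{lem:interp} is proved in Section~\ref{sec:interp}, and Lemma~\ref{lem:color} in Section~\ref{sec:color}.

\paragraph{The Construction}
The construction has a size parameter $s$.
\begin{enumerate}
\item Keep the $\gamma m$ outliers of $C^*$. Assign every other point $x$ to its nearest center in $C^*$, at distance $\rho(x)$.
\item The \emph{core} of a center consists of its points with $\rho(x)^z\le\eps\Lambda/m$. Let $X_D$ be the union of the cores with at least $(1+1/\eps)m$ points. Replace $X_D$ by a vanilla $\eps$-coreset $S_D$.
\item Let $X'$ consist of the remaining points, each with weight $1$, and let $\rho_0:=(\Lambda/|X'|)^{1/z}$. The \emph{level} of $x\in X'$ is the least integer $i\ge0$ with $\rho(x)\le2^i\rho_0$.
\item Partition the points of $X'$ with positive weight into cells by center, level and weight. Partition the cells $P$ into groups by level, weight and $\lfloor\log_2|P|\rfloor$. If every group has fewer than $s$ points, stop. Otherwise, multiply the weights in the largest group by $1+\chi$ for a good coloring $\chi$, and repeat this step.
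\end{enumerate}
A group of level $i$ is viewed with unit weights and with distances divided by $2^{i+1}\rho_0$.

\paragraph{Proof of Theorems~\ref{thm:main} and~\ref{thm:eff}}
Take $s=\min\{s_1,s_2\}$ for the first theorem and $s=s_2$ for the second.

The dense part is handled as in~\cite{JL25}. Fix $C$. After the $m$ farthest points of $X_D$ are removed, each of its cores retains at least $m/\eps$ points. One of these costs at most $(\eps/m)\cost^{(m)}(X_D,C)$. By the triangle inequality, every point of $X_D$ costs $O(\eps/m)(\cost^{(m)}(X_D,C)+\Lambda)$. Removing weight $t\le m$ from $X_D$ or from $S_D$ therefore changes the cost by $O(\eps)(\cost^{(m)}(X_D,C)+\Lambda)$. So $S_D$ is an $(O(\eps),O(\eps)\Lambda)$-coreset of $X_D$.

At most $m/\eps$ assigned points lie outside the cores, so $|X'|\lesssim km/\eps$. Weights are powers of two, and the total weight of each level never changes. Since $\rho(x)^z\le\Lambda$, there are $O(\ell)$ levels, and hence $O(\ell^3)$ groups at any time. Each iteration deletes an $\Omega(\ell^{-3})$ fraction of the remaining points, so there are $O(\ell^4)$ iterations. The output has $\gamma m+N(k,\eps)+O(\ell^3s)$ points.

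A point $x$ of level $i$ satisfies $(2^{i+1}\rho_0)^z\lesssim\rho_0^z+\rho(x)^z$. Hence a group of level $i$ with $n$ points of weight $\omega$ has $\omega n(2^{i+1}\rho_0)^z\lesssim\Lambda$. Apply Lemma~\ref{lem:interp}, with outlier budgets $t/\omega\le m$, and compose with the untouched points. Each iteration changes $\cost^{(t)}(w,C)+\Lambda$ by a factor $1\pm O(\xi\ell)$, where $w$ denotes the current weights on $X'$. The total factor is $1\pm O(\xi\ell^5)=1\pm O(\eps)$.

The output is thus an $(O(\eps),O(\eps)\Lambda)$-coreset of $X$. As $\Lambda\lesssim\cost^{(t)}(X,C)$ for $t\le m$, rescaling $\eps$ gives both size bounds. With random colorings, the failure probability is $O(\ell^4e^{-\ell})$, and the time outside the vanilla call is $\tO(|X|k)$.\qed

\subsection{Good Colorings Give Robust Coresets: Proof of Lemma~\ref{lem:interp}}\label{sec:interp}

Fix $C$ and $t$, and let $\delta=\dist(\cdot,C)$. The weights $w_i:=1+(1-2^{-i})\chi$ are $2^{-i}$-admissible. Let $\varphi_i:=\cost^{(t)}(w_i,C)$, with threshold $r_i$. By Fact~\ref{fact:dual} and~\eqref{eq:good},
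\begin{align*}
\varphi_{i+1}-\varphi_i&\le2^{-i-1}\big|\ip{\chi}{\min\{\delta,r_{i+1}\}^z}\big|\lesssim\xi(\varphi_{i+1}+n),\\
\varphi_i-\varphi_{i+1}&\le2^{-i-1}\big|\ip{\chi}{\min\{\delta,r_i\}^z}\big|\lesssim\xi(\varphi_i+n).
\end{align*}
For $j:=\lceil z\log_2(1/\xi)\rceil$, this gives $\varphi_j+n=(1\pm O(\xi\ell))(\varphi_0+n)$.

The weights $w_j$ and $1+\chi$ differ by moving total weight at most $\xi^zn$ inside cells. A removal from either one can be carried along this movement to the other. Since $(a+1)^z\le(1+\xi)a^z+O(\xi^{1-z})$, each of the two robust costs is at most $1+\xi$ times the other, plus $O(\xi n)$.\qed

\section{From Vanilla Coresets to Shattering Bounds}

Fix a group $Z$ and a subset $Z'\subseteq Z$. Let $W$ be a union of cells. Let $R$ and $T$ be powers of two with $2\le R\le1/\xi$ and $1\le T\le\min\{K,R^z\}$. The class $\cF(W,R,T)$ consists of the functions $(\dist(\cdot,C)/R)^z$ on $W\cap Z'$, where $|C|\le k+K$ and
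\begin{itemize}
\item $\dist(\cdot,C)\le R$ on $W$;
\item if $T>1$, also $\dist(\cdot,C)\ge R/4$ on $W$ and $\cost(Z,C)\le nR^z/T$.
\end{itemize}
If the class is nonempty, then $|W|\le4^zn/T$. Since $n<2bK$,
\begin{equation}\label{eq:cells}
W\text{ consists of at most }2\cdot4^zK/T\text{ cells.}
\end{equation}

\begin{lemma}[Shattering bound]\label{lem:fat}
There is a constant $c_2$ such that the following holds if $n\ge\ell^{c_2}N_0$. For some $Z'$ with $|Z'|\ge3n/4$, all $W,R,T$ and all powers of two $\eta\in[\xi/4,1/8]$ satisfy
\[
\fat_\eta(\cF(W,R,T))\le\ell^{c_2}N(k',\eta/1024)/T.
\]
Under the hypothesis of Theorem~\ref{thm:eff}, one may take $Z'=Z$.
\end{lemma}

The proof rests on the following observation, valid in any metric space.

\begin{lemma}[Opposite queries]\label{lem:opp}
Let $B\subseteq Y$ with $|B|\le F$. Consider a family of sets $C$ of at most $k'$ centers, each with $\cost(Y,C)\le2FR^z$. Suppose that the functions $(\dist(\cdot,C)/R)^z$ all agree on $Y\setminus B$ and $\eta$-shatter $B$. Then every vanilla $(\eta/8)$-coreset of $Y$ for $k'$ centers omits fewer than $F/3$ points of $B$.
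\end{lemma}
\begin{proof}
Let $w$ be the coreset. Choose $\sigma(x)\in\{\pm1\}$ to be the sign of $1-w(x)$, and let $C^+$ and $C^-$ realize $\sigma$ and $-\sigma$. Their signed errors differ by
\[
\sum_{x\in B}(1-w(x))\big(\dist^z(x,C^+)-\dist^z(x,C^-)\big)\ge2\eta R^z\sum_{x\in B}|1-w(x)|.
\]
Each error is at most $\eta FR^z/4$ in absolute value. Hence at most $F/4$ points of $B$ are omitted.
\end{proof}

\subsection{Shattering Bound: Proof of Lemma~\ref{lem:fat}}

Write $N:=N(k',\eta/1024)$, so that $T\le N\le N_0$. If $T=1$ and $B$ is shattered, Lemma~\ref{lem:opp} with $Y=B$ gives $|B|\le3N/2$. Assume from now on that $T>1$.

\paragraph{With Duplications}
Let $B$ be shattered and let $h:=\max\{1,\lfloor T/(2\cdot4^z)\rfloor\}$. Let $Y$ consist of the $h$ copies of $B$ in an $R$-separated $h$-duplication. Take an $(\eta/8)$-coreset of $Y$ with at most $N$ points, and a copy in which it has at most $N/h$ points.

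Place the shattering center sets in that copy. In each other copy, put one center in every cell that meets $B$. By~\eqref{eq:cells}, this adds at most $K$ centers. Every point is served within its own copy, and the cost is at most $|B|R^z+h|B|\le2|B|R^z$. Lemma~\ref{lem:opp} gives $|B|\le3N/(2h)\lesssim N/T$.

\paragraph{Without Duplications}
Fix $R,T,\eta$ and let $F:=\lceil\ell^{c_2}N/T\rceil$. Choose a maximal family of disjoint $F$-point sets $B_1,\dots,B_J\subseteq Z$, each $\eta$-shattered by $\cF(W,R,T)$ for some $W$. (Here the classes are taken on all of $W$.)

We claim that $JF\le n/\ell^4$. Deleting these sets, for each of the $O(\ell^3)$ triples $(R,T,\eta)$, then leaves the required $Z'$.

Suppose that $JF>n/\ell^4$. Let $v_j$ and $C_j^\sigma$ witness the shattering of $B_j$. Write $C_j^+$ for the center set of the all-plus pattern.

\subparagraph{Step 1: Moving the Varying Centers Away from the Data}
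Apply Theorem~\ref{thm:pad} to $Z$ with $\Delta=R/8$. Choose $16\le\alpha\lesssim\ell$ so that its guarantee holds for balls of radius $2R/\alpha$. Keep each part independently with probability $1/2$, and let $G$ be the union of the kept parts. Call a center $c$ \emph{remote} if $\dist(c,G)\ge R/\alpha$. For $x\in Z$ with $\dist(x,c)\ge R/4$,
\begin{equation}\label{eq:remote}
\Pr[x\in G\text{ and }c\text{ is remote}]\ge1/8.
\end{equation}
This is clear if $\dist(c,Z)\ge R/\alpha$. Otherwise, take $y\in Z$ with $\dist(y,c)<R/\alpha$. Then $\dist(x,y)>R/8$, so $x$ and $y$ lie in different parts. With probability at least $1/8$, the ball of radius $2R/\alpha$ around $y$ lies in one part, that part is discarded, and the part of $x$ is kept. This proves~\eqref{eq:remote}.

Let $D_j^\sigma$ consist of $C_j^+$ and the remote centers of $C_j^\sigma$. It has at most $k'$ centers. On $B_j\cap G$, let $\psi_j^\sigma$ be the function
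\[
\big((\dist(\cdot,D_j^\sigma)/R)^z-v_j\big)/\eta
\]
clipped to $[-1,1]$. If $\sigma(x)=1$, then $\psi_j^\sigma(x)=1$. If $\sigma(x)=-1$ and the center of $C_j^\sigma$ nearest to $x$ is remote, then $\psi_j^\sigma(x)=-1$. Thus $\sigma(x)\psi_j^\sigma(x)\ge\sigma(x)$ always, with an excess of $2$ in the latter case.

Let $\mu_j:=\mathbb E_\sigma\sum_{x\in B_j\cap G}\sigma(x)\psi_j^\sigma(x)$, for uniform $\sigma$. Then $\mu_j\le F$, and~\eqref{eq:remote} gives $\mathbb E_G\,\mu_j\ge F/8$. So we can fix $G$ and a set $\mathcal J$ of at least $J/16$ indices with $\mu_j\ge F/16$.

Let $j\in\mathcal J$. If $\{\psi_j^\sigma\}_\sigma$ has a $(1/32)$-cover of size $e^H$, the maximal inequality for Rademacher sums gives $F/16\le F/32+\sqrt{2FH}$. Hence $H\gtrsim F$. By Theorem~\ref{thm:abch} applied to $(1+\psi_j^\sigma)/2$, the functions $\psi_j^\sigma$ $(1/128)$-shatter a set $B_j'\subseteq B_j\cap G$ of size $F':=\lceil F/\ell^3\rceil$. Undoing the clipping, the functions $(\dist(\cdot,D_j^\sigma)/R)^z$ $(\eta/128)$-shatter $B_j'$. Note that $|\mathcal J|F'\ge n/\ell^8$.

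\subparagraph{Step 2: Combining the Shattered Sets}
For $j,j'\in\mathcal J$, let $e(j,j'):=(\alpha/R)^z\cost(B_{j'}',C_j^+)$. The definition of the class gives $\sum_{j'}e(j,j')\le\alpha^zn/T$.

Select each index of $\mathcal J$ independently with probability $q:=\min\{1,F'T/(8\alpha^zn)\}$. Comparing expectations, some selection $I$ satisfies
\[
|I|F'-4\sum_{j\ne j'\in I}e(j,j')\ \ge\ q|\mathcal J|F'/2\ \ge\ \min\Big\{\frac n{2\ell^8},\frac{F'T}{16\alpha^z\ell^8}\Big\}\ \ge\ 8N.
\]
The last inequality holds when $c_2$ is large enough. Consequently $\sum_{j\ne j'\in I}e(j,j')\le|I|F'/4$ and $N\le|I|F'/8$.

For $j'\in I$, obtain $Y_{j'}$ from $B_{j'}'$ by deleting every point that is farther than $R/\alpha$ from $C_j^+$ for some $j\in I\setminus\{j'\}$. At most $|I|F'/4$ points are deleted in total. Let $Y:=\bigcup_{j\in I}Y_j$, and let $S$ be an $(\eta/1024)$-coreset of $Y$ for $k'$ centers with $|S|\le N$. By averaging, some $j\in I$ has
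\[
|B_j'\setminus Y_j|+|S\cap Y_j|+\sum_{j'\in I\setminus\{j\}}e(j,j')\le5F'/8.
\]
So $S$ omits at least $3F'/8$ points of $Y_j$.

Every $y\in Y\setminus Y_j$ lies in $G$ and within $R/\alpha$ of $C_j^+$. Hence $\dist(y,D_j^\sigma)=\dist(y,C_j^+)$ for all $\sigma$. These points cost at most $F'R^z$ in total, and so do the points of $Y_j$. This contradicts Lemma~\ref{lem:opp} for the set $Y_j$ with parameters $F'$ and $\eta/128$.\qed

\section{Good Colorings: Proof of Lemma~\ref{lem:color}}\label{sec:color}

Take $Z'$ from Lemma~\ref{lem:fat}. Pair up its points inside each cell, leaving at most one per cell unpaired. Since $n\ge4K$, there are at least $n/4$ pairs. A vector $\sigma$ with one sign per pair defines a coloring $\chi_\sigma$. It gives opposite signs to the two points of each pair and is zero elsewhere.

\subsection{Random Signs}

Fix a representative point in each cell. An \emph{extended center set} consists of at most $k$ centers together with some representatives. For such a set $C$, write $\delta=\dist(\cdot,C)$ and
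\[
U(R):=n+\sum_{x\in Z}\min\{\delta(x),R\}^z.
\]
The \emph{scale} of a cell $P$ is the least power of two $R\ge2$ with $\min_P\delta+1\le R$. On that cell $\delta\le R$, and also $\delta\ge R/4$ if $R\ge4$.

Let $\Psi(R)$ be the maximum of $\eta^2N(k',\eta/4096)$ over powers of two $\eta\in[\xi,1/R]$. Set $\Psi(R):=0$ if $R>1/\xi$. By the definition of $N_a$, and since $R\le1/\eta$,
\begin{equation}\label{eq:psi}
\Psi(R)\le\xi^2N_2,\qquad R^z\Psi(R)\le\xi^{2-z}N_{2-z}.
\end{equation}

\begin{lemma}\label{lem:rand}
For some constant $c_3$, a uniform $\sigma$ has the following property with probability at least $1-e^{-\ell}$. Let $C$ be an extended center set, $W$ a union of cells of scale $R$, and $\tau\ge0$. Let $g$ be $(\tau-\delta^z)^+\one_W$ or $(\delta^z-\tau)^+\one_W$, and let $p$ be the size of its support. Then
\[
|\ip{\chi_\sigma}{g}|\lesssim\xi pR^z+\ell^{c_3}\sqrt{pR^z\,\Psi(R)\,U(R)/n}.
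\]
\end{lemma}
\begin{proof}
The values of $g$ on a pair differ by at most $zR^{z-1}$. This settles the case $R>1/\xi$. Assume that $R\le1/\xi$ and $W\ne\emptyset$.

Add to $C$ the representatives of all cells with $\min\delta\ge2R$. This does not change the distances on $W$, and the new set has cost at most $3^zU(R)$ on $Z$. Let $T$ be the largest power of two not exceeding $\min\{K,nR^z/(3^zU(R))\}$. If this minimum is below $1$, or if $R=2$, take $T=1$. Then $f:=(\delta/R)^z$ belongs to $\cF(W,R,T)$. We have $U(R)\ge n$, and for $R\ge4$ also $U(R)\ge b(R/4)^z\gtrsim nR^z/K$. In every case,
\begin{equation}\label{eq:T}
1/T\lesssim U(R)/(nR^z).
\end{equation}

Divide $g$ and $\tau$ by $R^z$, and work on $W\cap Z'$. We may assume that $\tau\le1$, since adding a constant on $W$ does not change $\ip{\chi_\sigma}{g}$. We treat $g=(\tau-f)^+$. The other case follows by replacing $(f,\tau)$ with $(1-f,1-\tau)$.

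For each power of two $\eta\in[\xi,1/R]$, fix in advance a smallest $\eta$-cover of each class. Let $f_\eta$ approximate $f$ in this cover, and put
\[
g_\eta:=\big(\eta\lfloor\tau/\eta\rfloor-f_\eta-\eta\big)^+.
\]
Then $0\le g_\eta\le g\le g_\eta+3\eta$. The \emph{link} at $\eta$ is $g_\eta$ if $\eta=1/R$, and $g_\eta-g_{2\eta}$ otherwise. The links sum to $g_\xi$.

Each link vanishes outside the support of $g$. Its values on a pair differ by $O(\eta)$; for the first link, this is because the values of $g$ differ by at most $z/R$. Hence the vector of pair differences of a link has Euclidean norm $O(\eta\sqrt p)$.

For fixed $R,T,\eta$, the number of possible links, over all $W$, is at most $e^{H(\eta)}$, where
\[
H(\eta)=\ell^{O(1)}N(k',\eta/4096)/T.
\]
This follows from Lemma~\ref{lem:fat}, Theorem~\ref{thm:abch} and~\eqref{eq:cells}, using $N(k',\cdot)\ge K\ge T$. We may take $H(\eta)\ge\ell$. Apply Hoeffding's inequality and a union bound. With probability at least $1-e^{-\ell}$, the discrepancy of every link is at most $O(\sqrt{H(\eta)})$ times the norm of its pair differences. Returning to the original normalization,
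\begin{equation}\label{eq:chain}
|\ip{\chi_\sigma}{g}|\lesssim R^z\Big(\xi p+\sum_\eta\eta\sqrt{pH(\eta)}\Big).
\end{equation}
The sum has $O(\ell)$ terms, and~\eqref{eq:T} completes the proof.
\end{proof}

\paragraph{Setup for Verifying~\eqref{eq:good}}
Fix $\lambda,w,C,t,r$ as in~\eqref{eq:good}. If $t\ge n$, then $r=0$ and there is nothing to prove. We may therefore replace $m$ by $\min\{m,n\}$, which preserves the assumed lower bounds on $n$. Put
\[
\Phi:=\cost^{(t)}(w,C)+n,\qquad A:=\Phi/\lambda.
\]
Let $p_R$ count the points with $\delta<r$ in cells of scale $R$. Then
\begin{equation}\label{eq:budget}
\sum_Rp_RR^z\lesssim A,\qquad U(R)\lesssim\Phi+mR^z,\qquad U(R)\lesssim\Phi\ \text{ if }b\ge2m.
\end{equation}
The first bound follows from Fact~\ref{fact:dual} and $w\ge\lambda$. For the second, cells have diameter at most $1$ and $w(P)=|P|$. Hence $U(R)\lesssim n+\ip{w}{\min\{\delta,R\}^z}$, and Fact~\ref{fact:dual} applies. For the third, every cell retains at least half of its weight when $b\ge2m$.

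\subsection{Groups of Size at Least $s_2$}\label{sec:s2}

Let $\chi:=\chi_\sigma$ for any $\sigma$ satisfying Lemma~\ref{lem:rand}. Write $\min\{\delta,r\}^z=r^z-(r^z-\delta^z)^+$ and sum over the scales. Only $O(\ell)$ scales have $\Psi(R)\ne0$, so~\eqref{eq:psi} and~\eqref{eq:budget} give
\[
\big|\ip{\chi}{\min\{\delta,r\}^z}\big|\lesssim\xi A+\ell^{c_3+1}\xi\max_{R\le1/\xi}\sqrt{A\,N_2\,U(R)/n}.
\]
We have $N_2/n\le\ell^{-c_1}$. Moreover, either $n\ge4Km$, in which case $b\ge2m$, or $m\xi^{-z}N_2/n\le\ell^{-2c_1}n$. In both cases $N_2U(R)/n\lesssim\ell^{-c_1}\Phi$ for all $R\le1/\xi$. This proves~\eqref{eq:good} when $c_1$ is large. With duplications we have $Z'=Z$, which gives the last assertion of Lemma~\ref{lem:color}.

\subsection{Groups of Size at Least $s_1$}

\paragraph{Choosing the Coloring}
Let $Z_\sigma:=\{x:\chi_\sigma(x)=1\}$. Take a vanilla $\xi$-coreset of $Z_\sigma$ for $k'$ centers, with at most $N_0$ points.

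Its weights are $O(n)$. Indeed, for a coreset point $x$, test the single center $y\in Z_\sigma$ farthest from $x$. This gives $w(x)\dist^z(x,y)\le2n(2\dist(x,y))^z$.

Round the weights down to multiples of $\xi$, and call the result the \emph{signature} of $\sigma$. The signature is supported in $Z_\sigma$, so it is still a $2\xi$-coreset. There are $\exp(O(\ell N_0))$ possible signatures.

Let $\nu\ge n/4$ be the number of pairs. At least $2^{\nu-1}$ vectors $\sigma$ satisfy Lemma~\ref{lem:rand}. Since $n\ge\ell^{c_1}N_0$, more than $2^{0.82\nu}$ of them share one signature. A Hamming ball of radius $\nu/4$ has at most $2^{0.82\nu}$ elements. Hence two of these vectors, $\sigma$ and $\sigma'$, differ on at least $n/16$ pairs. Set
\[
\chi:=(\chi_\sigma-\chi_{\sigma'})/2=\one_{Z_\sigma}-\one_{Z_{\sigma'}}.
\]
This coloring sums to zero on each cell and has at least $n/16$ entries equal to $-1$. It satisfies the bound of Lemma~\ref{lem:rand}. Because the two signatures agree,
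\begin{equation}\label{eq:van}
|\ip{\chi}{\dist^z(\cdot,C')}|\le4\xi\cost(Z,C')\qquad\text{whenever }|C'|\le k'.
\end{equation}

By~\eqref{eq:psi} and $n\ge s_1$, we have $R^z\Psi(R)/n\le\ell^{-2c_1}\xi^2n/m$. For large $c_1$, Lemma~\ref{lem:rand} therefore gives
\begin{equation}\label{eq:use}
pU(R)\lesssim mA\quad\Longrightarrow\quad|\ip{\chi}{g}|\lesssim\xi pR^z+\frac{\xi A}{\ell}\,\one[R\le1/\xi].
\end{equation}
Let $\rho:=(\Phi/m)^{1/z}\ge1$ and $r_1:=\min\{r,\rho\}$. We split $\min\{\delta,r\}^z$ at $r_1$.

\paragraph{The Part above $r_1$}
The function $\min\{\delta,r\}^z-\min\{\delta,r_1\}^z$ vanishes on cells of scale $R\le\rho$. On cells of scale $R>\rho$, it equals a constant plus $(r_1^z-\delta^z)^+-(r^z-\delta^z)^+$. Each of these two functions is supported on at most $p_R$ points of that scale. Also $U(R)\lesssim mR^z$ by~\eqref{eq:budget}. So~\eqref{eq:use} applies, and the total discrepancy is $O(\xi A)$.

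\paragraph{The Part below $r_1$}
Let $C'$ consist of $C$ and the representatives of the cells with $\min\delta\ge2r_1+2$. Write $\delta'=\dist(\cdot,C')$.

On cells with $\min\delta\le r_1$, we have $\delta\le r_1+1$, and the added centers are at distance at least $r_1+1$. So $\delta'=\delta$ there. Everywhere, $\delta'\le\max\{1,5\min\{\delta,\rho\}\}$. Hence $\cost(Z,C')\lesssim U(\rho)\lesssim\Phi$.

Up to a function that is constant on each cell,
\[
\min\{\delta,r_1\}^z=(\delta')^z-g,\qquad
g:=\begin{cases}((\delta')^z-r_1^z)^+&\text{on cells with }\min\delta\le r_1,\\ (\delta')^z&\text{on the other cells.}\end{cases}
\]
By~\eqref{eq:van}, the term $(\delta')^z$ has discrepancy $O(\xi\Phi)$.

The function $g$ is supported in $\{\delta>r_1\}$. This set has $w$-weight at most $t$ if $r_1=r$, and at most $t+\Phi/\rho^z$ otherwise. It therefore has at most $2m/\lambda$ points. Split $g$ by its two cases and by the scales of the extended center set $C'$. For $C'$, every scale is $O(\rho)$ and $U(R)\lesssim\Phi$. So~\eqref{eq:use} applies to every piece, and the total discrepancy is $O(\xi(m/\lambda)\rho^z+\xi A)=O(\xi A)$.

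This proves~\eqref{eq:good} and completes the proof of Lemma~\ref{lem:color}.\qed

\section{Lower Bound: Proof of Theorem~\ref{thm:lb}}

The notation in this section is independent of the previous ones. Let $R:=1/(5\eps)$. The hypothesis on $\Pi$ gives $k\ge C_z$, $\eps^{-z}\ge C_z^2$ and $N\eps^{-z}\ge\Pi$. In particular, we may assume that $R\ge4$.

\begin{lemma}[Two indistinguishable queries]\label{lem:two}
Let $X$ have $n$ points, in at most $k/2$ clusters of size $B$. Distances are $1$ inside a cluster and $R$ between clusters. Call $u$ of the clusters \emph{free}, where $uB\le m$. Let $E$ be a set of $p\ge n/R^z$ points in the free clusters.

Let $Q_0,Q_1$ be sets of at most $k/2$ centers, all at distance at least $R-1$ from $X$. On the free clusters, suppose that $\dist(\cdot,Q_0)=R$ and $\dist(\cdot,Q_1)=R-\one_E$. Then every robust $\eps$-coreset of $X$ meets $E$.
\end{lemma}
\begin{proof}
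Add to $Q_0$ and $Q_1$ the same point from each cluster that is not free. The two resulting center sets give the same distances outside $E$. So a coreset that misses $E$ assigns them the same robust cost.

With $t=uB-p$ outliers, the true costs are $A+pR^z$ and $A+p(R-1)^z$ for some $A\le n\le pR^z$. They differ by at least $pR^{z-1}=5\eps pR^z$. This exceeds $2\eps(A+pR^z)$, a contradiction.
\end{proof}

\subsection{The Metric Space}

Set
\[
K:=\min\{\lfloor k/2\rfloor,\lfloor R^z\rfloor\},\qquad D:=\lfloor k/(2K)\rfloor,\qquad g:=\lfloor N/(DK^2)\rfloor\ge1,\qquad a:=Kg.
\]
Then $k/4\le DK\le k/2$ and $N/2\le DKa\le N$. Let
\[
J:=\Big\lfloor\min\Big\{\frac{R^z}6,\ \frac m{4a},\ \sqrt{\frac{mR^z}{8DKa}}\Big\}\Big\rfloor.
\]
Each term in the minimum is $\Omega(\Pi/N)$. For large $C_z$, it follows that $J\ge1$ and $J\gtrsim\Pi/N$.

The dataset $X$ has $D$ \emph{districts}, each with $K$ clusters. Each cluster has $J$ blocks of $2a$ points. Thus $B=2aJ$, and $n=2JDKa$ satisfies $\Pi\lesssim n\le km$.

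Let $\nu:=\lceil\log_2(KJ)\rceil+2$. Choose sets $I_1,\dots,I_J\subseteq[K]$ of size at least $K/2$, such that any $\nu$ of them have fewer than $\nu$ common elements. To see that they exist, choose each set uniformly at random and complement it if it is too small. The failure probability is at most $(KJ\,2^{1-\nu})^\nu<1$.

The space $M$ consists of $X$ and all possible \emph{selectors}. A selector has a district and a type $j\in[J]$. It \emph{marks} at most $g$ points in the $j$-th block of each cluster $i\in I_j$ of its district. It \emph{overrides} the clusters $i\notin I_j$ of its district.

A selector is at distance $R-1$ from the points it marks and from all points of the clusters it overrides. Distinct points of one cluster are at distance $1$. All other pairs of distinct points are at distance $R$. This is a metric, since $R\ge2$.

\subsection{Robust Coresets Are Large}

Let $S\subseteq X$ have at most $n/100$ points. At least $DKJ/2$ blocks are the $j$-th block of a cluster $i\in I_j$. At most $DKJ/50$ blocks contain more than $a$ points of $S$. So for some $j$, there are at least $DK/3$ clusters with $i\in I_j$ whose $j$-th block has $a$ points outside $S$.

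Declare $u:=\lceil2JDK/R^z\rceil\le\lceil DK/3\rceil$ of these clusters free. Let $E$ contain $a$ such points from each. Then
\[
|E|=ua\ge n/R^z,\qquad uB\le2aJ+4aJ^2DK/R^z\le m.
\]
Let $Q_1$ have at most $K$ selectors of type $j$ per district, which together mark exactly $E$. Let $Q_0$ consist of the type-$j$ selectors that mark nothing. By Lemma~\ref{lem:two}, $S$ is not a robust $\eps$-coreset. This proves the first property.

\subsection{Vanilla Coresets Are Small}

Take $h\ge1$ copies of $M$, with all distances between different copies equal to $\Gamma\ge R$. This also serves as a duplication for every smaller separation. Let $Y$ be a dataset in this space. A \emph{cell} is a cluster or a single selector.

Order $Y$ so that every cell and every copy is an interval. We cut $Y$ into intervals called \emph{chunks}. The coreset takes an independent uniform point from each chunk, weighted by the size of the chunk. For $E\subseteq Y$, let $\err(E)$ be the absolute difference between $|E|$ and the coreset weight of $E$. It is at most the total size of the chunks that $E$ splits.

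To \emph{refine} a union $L$ of chunks by $q$ is to add $O(q)$ cuts, so that each chunk in $L$ is a single point or has size at most $|L|/q$.

Consider three levels of classes: points ($i=0$), cells ($i=1$) and copies ($i=2$). At each level, call the $\kappa$ classes with the most points of $Y$ \emph{heavy}, and cut at their ends. Let $L_i$ consist of the points of $Y$ in the other classes.

For a set $C$ of at most $\kappa$ centers, let $\Omega_i$ consist of the points of $Y$ whose level-$i$ class contains no center. Then $|\Omega_i|\ge|L_i|$. With $E:=\{y\in\Omega_1:\dist(y,C)=R-1\}$,
\begin{equation}\label{eq:dec}
\dist^z(\cdot,C)=\one_{\Omega_0}+(R^z-1)\one_{\Omega_1}+(\Gamma^z-R^z)\one_{\Omega_2}-\big(R^z-(R-1)^z\big)\one_E.
\end{equation}
Moreover, $\cost(Y,C)\gtrsim|\Omega_0|+R^z|\Omega_1|+\Gamma^z|\Omega_2|$.

Refine each $L_i$ by $\kappa/\eta$. The set $\Omega_i$ splits at most $2\kappa$ chunks, all inside $L_i$. So $\err(\Omega_i)\le2\eta|\Omega_i|$, which handles the first three terms of~\eqref{eq:dec}.

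The last coefficient is $O(\eps R^z)$. If $\eta\ge\eps$, we are done, because $E\subseteq\Omega_1$. Otherwise, let $\beta:=\eta/\eps$. It suffices to ensure that
\begin{equation}\label{eq:goal}
\err(E)\lesssim\beta\big(|\Omega_1|+|\Omega_0|/R^z\big).
\end{equation}
We split $E$ into three sets. All cuts below are independent of $C$.

\paragraph{Whole Cells}
Let $H$ consist of the clusters overridden by $C$, and of the selectors at distance $R-1$ from a cluster point in $C$. Put $E_0:=H\cap\Omega_1$.

The set $H$ is a union of cells. It is determined by the cluster points in $C$ and by the copies, districts and types of the selectors in $C$. So it has at most $(2hn+1)^\kappa$ possible values.

Refine $L_1$ by a large multiple of $\kappa\log(hkm)/\beta^2$. By Hoeffding's inequality and a union bound, with positive probability $\err(H)\le\beta|L_1|$ for all $H$. The set $H\setminus\Omega_1$ lies in at most $\kappa$ cells and is a union of cells. Hence $\err(E_0)\lesssim\beta|L_1|$.

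\paragraph{Districts with Few Types}
The set $E\setminus E_0$ consists of marked points in clusters that contain no center and are not overridden. Let $E_1$ be its part in districts where $C$ has selectors of fewer than $\nu$ types. It has at most $2a\nu$ points per cluster and at most $\kappa a$ points in total.

Refine each heavy cell by $a\nu/\beta$, and refine $L_1$ by $\kappa a/\beta$. A set splits no more chunks than it has points, so $\err(E_1)\lesssim\beta|\Omega_1|$.

\paragraph{Districts with Many Types}
Let $E_2$ be the rest of $E$. In a district with at least $\nu$ types, fewer than $\nu$ clusters escape overriding. So $E_2$ has at most $\kappa g$ points per cluster and at most $\nu\kappa g$ points in total.

If $\kappa\le R^z$, refine each heavy cell by $\kappa g/\beta$ and $L_1$ by $\nu\kappa g/\beta$. This gives $\err(E_2)\lesssim\beta|\Omega_1|$. If $\kappa>R^z$, refine $L_0$ by $\nu\kappa gR^z/\beta$. This gives $\err(E_2)\le\beta|\Omega_0|/R^z$.

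\paragraph{Counting the Chunks}
We have proved~\eqref{eq:goal}, so the sample is an $O(\eta)$-coreset. When $\eta<\eps$, the number of chunks is
\[
O\Big(\kappa/\eta+\kappa\log(hkm)/\beta^2+\kappa g\nu\big(K+\min\{\kappa,R^z\}\big)/\beta\Big).
\]
Finally, $gK\le4N/k$, $\nu\lesssim\log(km)$, $N\ge k$, and $\min\{\kappa,R^z\}\lesssim K(\kappa/k)^{\theta-1}$. Rescaling $\eta$ gives the second property.\qed

\appendix
\section{Doubling Metrics: Proof of Theorem~\ref{thm:dbl}}

\paragraph{Upper Bound}
The vanilla bounds of~\cite{CSS21,HHLX26} give $N_2=\tO(Q)$. Separated duplications of doubling dimension $O(d)$ exist~\cite{JL25}. Theorem~\ref{thm:eff} therefore gives size $O(m)+\tO(Q+km)$.

For the other branch, take $Z'=Z$ and bound the covers in Lemma~\ref{lem:rand} directly. A center that is nearest to some point of $W$ lies in one of at most $n$ balls of radius $R$. Each ball has an $(\eta R/(z2^z))$-net of size $(2/\eta)^{O(d)}$. Dropping the other centers and moving these ones to net points changes $(\dist(\cdot,C)/R)^z$ by at most $\eta$ on $W$.

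We may thus take $H(\eta)=O(kd\ell)$ in~\eqref{eq:chain}. Since $\eta\le1/R$, for $R\le1/\xi$ we obtain
\[
|\ip{\chi_\sigma}{g}|\lesssim\xi pR^z+\sqrt{\ell\cdot pR^z\cdot kdR^{z-2}}.
\]
Sum over the scales as in Section~\ref{sec:s2}, using the first bound of~\eqref{eq:budget}. The coloring $\chi_\sigma$ is good once $n\ge\ell^3kd\,\xi^{-\max\{2,z\}}$. The construction of Section~\ref{sec:red} with this value of $s$ has size $O(m)+\tO(Q+kd\eps^{-z})$.

\paragraph{Lower Bound}
If $z\le2$ or $k\ge\eps^{-z}$, then $kd\eps^{-z}\le Q$. If $k=1$, then $km=m$. In the remaining range, let $R:=1/(5\eps)$ and set
\[
K:=\min\{\lfloor k/2\rfloor,\lfloor R^z/4\rfloor\}\gtrsim k,\qquad g:=\lfloor cd/\log(d/\eps)\rfloor\ge1,\qquad B:=\min\{m,\lfloor gR^z\rfloor\},
\]
where $c>0$ is a small constant.

Let $X$ consist of $K$ clusters of size $B$, as in Lemma~\ref{lem:two}, and let $n=KB$. For every subset of $X$ with at most $g$ points, add a point at distance $R-1$ from the members of that subset and at distance $R$ from everything else. The space has at most $2(n+1)^g\le2^d$ points, so its doubling dimension is at most $d$.

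If $|S|\le n/2$, some cluster has at least $\lceil B/2\rceil$ points outside $S$. Choose $p:=\lceil n/R^z\rceil\le\min\{\lceil B/4\rceil,Kg\}$ of them as $E$. At most $K$ added points are at distance $R-1$ from exactly $E$; let them form $Q_1$. Let $Q_0$ be the added point of the empty subset.

Lemma~\ref{lem:two} with $u=1$ shows that $S$ is not a robust $\eps$-coreset. Every such coreset therefore has $\Omega(k\min\{m,d\eps^{-z}/\log(d/\eps)\})$ points.\qed

\end{document}
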